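\documentclass{article}

\usepackage{amsmath}

\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\Cal}{C\u{a}lug\u{a}reanu}

\begin{document}

\title{\Cal's theorem by bisecting chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\Cal's theorem equates the linking number of the edges of a closed ribbon with the sum of its twist and its writhe. We prove it by subtracting the integrand of writhe from that of linking number. The difference is an explicit divergence, formed from the bisector of two chords, and its boundary term is the integrand of twist. The calculation is done at the actual width of the ribbon, and needs only vector algebra and Green's theorem on a square. We also obtain Dennis and Hannay's description of twist as a mean number of local crossings from a reflection symmetry, and recover their writhe framing.

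\medskip\noindent
\textbf{Keywords:} Ribbon, Linking number, Twist, Writhe, Green's theorem
\end{abstract}

\section{Introduction}\label{sec:int}

A closed ribbon is swept out by a short segment carried once around a loop in space, staying perpendicular to the loop and returning to its starting position. Ribbons of this kind describe circular DNA (Fuller 1971, 1978; Pohl 1980) and tubes of magnetic flux (Moffatt \& Ricca 1992). Their shapes are constrained by \Cal's theorem (\Cal\ 1959, 1961; Pohl 1968; White 1969),
\begin{equation}
   Lk = Tw + Wr. \label{eq:cwf}
\end{equation}
Here $Lk$ is Gauss's linking integral for the two edges, the writhe $Wr$ is the same integral with one edge used twice, and the twist $Tw$ measures the turning of the segment about the loop.

The difficulty in proving (\ref{eq:cwf}) lies with pairs of nearby points, where Gauss's integrand becomes singular as the ribbon narrows. \Cal\ estimated the integral near such pairs, in a region which must shrink more slowly than the width (see DeTurck \& Gluck 2013). White (1969) blew up the three-dimensional manifold of chords from the loop to the ribbon surface, and applied Stokes's theorem to it (see also Pohl 1980). Dennis \& Hannay (2005) turned the integrals into counts of crossings, and sorted the crossings in each generic view of a sufficiently narrow ribbon into local and nonlocal ones. They showed that the local count has mean $2Tw$; the nonlocal count was known to have mean $2Wr$.

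Our argument avoids the difficulty by never narrowing the ribbon. Imagine two observers facing each other across it, one on each edge, both looking at a point which runs around the first edge. As the observers advance, the first line of sight sweeps out solid angle $4\pi Wr$, and the second $4\pi Lk$. The two lines of sight never point in opposite directions, for the point would then lie between the observers, inside the ribbon. They therefore have a bisector, and in terms of it the difference between the solid angles is a boundary term. The boundary is where the running point leaves and rejoins the first observer. There one line of sight lies along the ribbon and the other across it, and these are the two directions from which twist is defined.

The expression used for the boundary term is known. Fuller (1978) introduced it to compare the writhes of two curves through their tangents; his formula was proved by Aldinger \textit{et al.} (1995), and its meaning as a spherical area was established by Cantarella (2005). Binysh \& Alexander (2018) wrote it in terms of the bisector, to compare the solid angles subtended by two curves at a point. These authors take (\ref{eq:cwf}) as given. What is new here, to our knowledge, is that the same expression, applied to the two lines of sight above, proves (\ref{eq:cwf}) itself.

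Section \ref{sec:proof} contains the whole proof, including the identity on which it rests. The two further results of Dennis \& Hannay (2005), on local crossings and on the writhe framing, are proved in sections \ref{sec:local} and \ref{sec:writhe}.

\section{Chords, their bisector, and a proof of the theorem}\label{sec:proof}

Let the axis $\mathcal{A}$ be a simple closed curve $\vv a(s)$ of class $C^2$ and period $1$, with $\dot{\vv a}\neq 0$ and unit tangent $\vv t$ (a dot denotes $\rd/\rd s$). A \emph{framing} is a unit vector $\vv u(s)$ perpendicular to $\vv t(s)$, of class $C^1$ and period $1$. The second edge is $\vv b=\vv a+\varepsilon\vv u$. We require of the width $\varepsilon>0$ only that the axis miss the rest of the ribbon:
\begin{equation}
   \vv a(s)+r\,\vv u(s)\notin\mathcal{A}\qquad\hbox{for all $s$ and $0<r\le\varepsilon$.}
   \label{eq:width}
\end{equation}
This holds for every embedded ribbon, and so for all sufficiently small $\varepsilon$. The curvature of $\mathcal A$ is allowed to vanish. With $[\vv x,\vv y,\vv z]=(\vv x\times\vv y)\cdot\vv z$, the quantities in (\ref{eq:cwf}) are
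\begin{align}
   Lk&=\frac{1}{4\pi}\int_0^1\rd s\int_0^1\rd s'\,
   \frac{[\vv a(s')-\vv b(s),\,\dot{\vv a}(s'),\,\dot{\vv b}(s)]}{|\vv a(s')-\vv b(s)|^3},
   \label{eq:lk}\\
   Tw&=\frac{1}{2\pi}\int_0^1\rd s\,\tau,\qquad \tau=[\vv t,\vv u,\dot{\vv u}],
   \label{eq:tw}
\end{align}
and $Wr$, which is (\ref{eq:lk}) with $\vv a$ in place of $\vv b$. We prove (\ref{eq:cwf}) for every such ribbon.

Put $s'=s+h$, with $0<h<1$, and consider the unit chords
\begin{equation}
   \vv p=\frac{\vv a(s)-\vv a(s+h)}{|\vv a(s)-\vv a(s+h)|},\qquad
   \vv q=\frac{\vv b(s)-\vv a(s+h)}{|\vv b(s)-\vv a(s+h)|}.
   \label{eq:chords}
\end{equation}
Both extend to $C^1$ functions on $0\le h\le1$, with
\begin{equation}
   (\vv p,\vv q)=(-\vv t,\vv u)\ \hbox{ at $h=0$},\qquad
   (\vv p,\vv q)=(\vv t,\vv u)\ \hbox{ at $h=1$}.
   \label{eq:ends}
\end{equation}
Indeed, the denominator of $\vv q$ never vanishes. The numerator of $\vv p$ is $-h\int_0^1\rd\lambda\,\dot{\vv a}(s+\lambda h)$, and the factor $h$ cancels on normalizing; near $h=1$ the same formula holds with $h-1$ for $h$.

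For a unit vector $\vv e=\vv R/|\vv R|$ depending on $h$ and $s$, write
\begin{equation}
   J(\vv e)=[\vv e,\partial_h\vv e,\partial_s\vv e]
   =\frac{[\vv R,\partial_h\vv R,\partial_s\vv R]}{|\vv R|^3}.
   \label{eq:j}
\end{equation}
The second form shows that $J(\vv q)$ is the integrand of $Lk$, and $J(\vv p)$ that of $Wr$. Since both derivatives of $\vv e$ are perpendicular to $\vv e$, we also have $\partial_h\vv e\times\partial_s\vv e=J(\vv e)\,\vv e$.

The chords $\vv p$ and $\vv q$ are never opposite. At $h=0$ and $h=1$ they are perpendicular, and elsewhere $\vv q=-\vv p$ would place $\vv a(s+h)$ strictly between $\vv a(s)$ and $\vv b(s)$, contrary to (\ref{eq:width}). Their unit bisector $\vv k$ is therefore defined everywhere. Set
\begin{equation}
   \vv m=\vv q+\vv p,\qquad \vv d=\vv q-\vv p,\qquad
   \vv k=\vv m/|\vv m|,\qquad \vv f=\vv k\times\vv d.
\end{equation}
The vectors $\vv d$, $\partial_h\vv k$ and $\partial_s\vv k$ are all perpendicular to $\vv k$, so their triple product is zero. Hence
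\begin{align}
   \partial_h\vv f\cdot\partial_s\vv k-\partial_s\vv f\cdot\partial_h\vv k
   &=\vv k\cdot(\partial_h\vv d\times\partial_s\vv k+\partial_h\vv k\times\partial_s\vv d)\nonumber\\
   &=\frac{\vv m}{|\vv m|^2}\cdot(\partial_h\vv d\times\partial_s\vv m+\partial_h\vv m\times\partial_s\vv d)\nonumber\\
   &=\frac{2\vv m}{|\vv m|^2}\cdot(\partial_h\vv q\times\partial_s\vv q-\partial_h\vv p\times\partial_s\vv p)\nonumber\\
   &=J(\vv q)-J(\vv p),
   \label{eq:identity}
\end{align}
where the last step uses $2\vv m\cdot\vv q=2\vv m\cdot\vv p=|\vv m|^2$.

Now integrate over the unit square by Green's theorem.\footnote{If $\vv k$ is $C^2$, the left side of (\ref{eq:identity}) is $\partial_h(\vv f\cdot\partial_s\vv k)-\partial_s(\vv f\cdot\partial_h\vv k)$, so its integral is $\oint\vv f\cdot\rd\vv k$ around the square. Neither integral contains second derivatives, so their equality extends to any $C^1$ vector function $\vv k$ by approximation in the $C^1$ norm.} The sides $s=0$ and $s=1$ cancel by periodicity, leaving
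\begin{equation}
   4\pi(Lk-Wr)=\int_0^1\rd s\,\bigl(\vv f\cdot\partial_s\vv k\bigr)\Big|_{h=0}^{h=1}.
   \label{eq:green}
\end{equation}
On the remaining sides, (\ref{eq:ends}) gives $\vv k=(\vv u\pm\vv t)/\sqrt2$ and $\vv f=\pm\sqrt2\,\vv t\times\vv u$, with the upper sign at $h=1$. Thus
\begin{equation}
   \vv f\cdot\partial_s\vv k=\pm\tau+[\vv t,\vv u,\dot{\vv t}].
\end{equation}
The two values differ by $2\tau$, so the right side of (\ref{eq:green}) is $4\pi Tw$. This proves \Cal's theorem.

Among earlier proofs, this is nearest to White's, in which twist is also a boundary term. The identity (\ref{eq:identity}) replaces his three-dimensional manifold, with its blow-up, the identification and orientation of its boundary pieces, and the integration over the piece that yields twist. Dennis \& Hannay (2005, \S3) describe a related picture, in which the chords $\vv q$ tend, as $\varepsilon\to0$, to the chords $\vv p$ together with a family of semicircles. Here neither that limit nor the semicircles occur. Nor have we used generic projections, the degree of a map, the relation between Gauss's integral and crossings, or even the fact that $Lk$ is an integer unchanged by deformation.

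\section{Twist and the mean number of local crossings}\label{sec:local}

Let $\vv n=\vv t\times\vv u$, and write a unit viewing direction as $\vv o=x\vv t+y\vv u+z\vv n$, with $x,y,z$ depending on $s$. A \emph{local crossing} is a value of $s$ at which the ribbon is seen edge-on, that is, $z=0$. We exclude the directions $\pm\vv t(s)$, which form two $C^1$ curves and so have zero area. Then $\rho=\sqrt{y^2+z^2}$ is positive, and there is a $C^1$ angle $\phi(s)$ with
\begin{equation}
   y=\rho\cos\phi,\qquad z=-\rho\sin\phi.
\end{equation}
This is the angle about $\vv t$ from the normal component of $\vv o$ to $\vv u$ (framings obtained from a fixed direction go back to Fuller (1971, 1978)). Local crossings occur when $\phi$ is a multiple of $\pi$, and each is given the sign of $\dot\phi$, positive for a right-handed passage.

This is the sign used in the twist integral of Dennis \& Hannay (2005). To see this, put
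\begin{equation}
   \vv v(\theta,s)=\vv t\cos\theta+\vv u\sin\theta,\qquad 0\le\theta\le\pi.
   \label{eq:v}
\end{equation}
At a local crossing $\vv o=\pm\vv v$ for some $0<\theta<\pi$, and
\begin{equation}
   \dot\phi=-\frac{\dot z}{y}=-\frac{\vv v\cdot\dot{\vv n}}{\sin\theta}
   =\frac{\vv n\cdot\partial_s\vv v}{\sin\theta}
   =\frac{[\vv v,\partial_\theta\vv v,\partial_s\vv v]}{\sin\theta},
\end{equation}
whose last numerator is their jacobian. It also follows that $\dot\phi$ can vanish at a crossing only if $\vv o$ or $-\vv o$ is a critical value of $\vv v$. The critical values of a $C^1$ map between surfaces have zero area (Sard 1942). For almost every $\vv o$, therefore, the crossings are finite in number, and their signed total $N(\vv o)$ is the net number of half turns made by $\phi$:
\begin{equation}
   N(\vv o)=\frac1\pi\int_0^1\rd s\,\dot\phi.
   \label{eq:n}
\end{equation}

The mean of $N$ is now found by symmetry. Since $\vv n\cdot\dot{\vv u}=-\vv u\cdot\dot{\vv n}=\tau$,
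\begin{equation}
   \dot\phi=\frac{z\dot y-y\dot z}{\rho^2}
   =\frac{\vv o\cdot(z\dot{\vv u}-y\dot{\vv n})}{\rho^2}
   =\tau+x\,\frac{\vv t\cdot(z\dot{\vv u}-y\dot{\vv n})}{\rho^2}.
\end{equation}
For fixed $s$, the last term is odd under the reflection $x\mapsto-x$, so its mean over the sphere is zero. It is bounded by $C/\rho$ with $C$ independent of $s$, and $1/\rho$ has the finite integral $2\pi^2$ over the sphere, so the mean may be taken inside the integral (\ref{eq:n}). We conclude that
\begin{equation}
   \langle N\rangle=\frac1\pi\int_0^1\rd s\,\tau=2Tw,
\end{equation}
which is Dennis and Hannay's result. The reflection takes the place of their many-to-one change of variables between $(\theta,s)$ and $\vv o$, and of the integration over $\theta$ which follows it.

\section{The writhe framing revisited}\label{sec:writhe}

We finish by deducing that the writhe framing has zero linking number. The construction and the idea of this deduction are those of Dennis \& Hannay (2005); see Binysh \& Alexander (2018) for its relation to solid angle.

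Start with any framing $\vv u$, for instance the normalization of $\vv t\times\vv o$ for a direction $\vv o$ never parallel to $\vv t$. For fixed $s$, the chord $\vv p$ runs from $-\vv t$ to $\vv t$ as $h$ increases, and the semicircle (\ref{eq:v}) leads back through $\vv u$. Let $\Omega(s)$ be the signed area, defined modulo $4\pi$, which this loop encloses on its left. Rotating $\vv u$ about $\vv t$ through an angle $\psi$ moves the semicircle across a lune, and changes $\Omega$ by $-2\psi$. There is thus exactly one unit normal for which the area is zero, namely
\begin{equation}
   \vv u_0=\vv u\cos(\Omega/2)+\vv n\sin(\Omega/2).
\end{equation}
This is the \emph{writhe framing}.

The change in $\Omega$ between two values of $s$ is the signed area swept by the loop, so
\begin{equation}
   \dot\Omega=-\int_0^1\rd h\,J(\vv p)
   -\int_0^\pi\rd\theta\,\vv n\cdot(\dot{\vv t}\cos\theta+\dot{\vv u}\sin\theta)
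   =-\int_0^1\rd h\,J(\vv p)-2\tau.
\end{equation}
In particular $\vv u_0$ is $C^1$, and it is periodic because the loop is. Its rate of twist is
\begin{equation}
   \tau_0=\tau+\tfrac12\dot\Omega=-\tfrac12\int_0^1\rd h\,J(\vv p).
\end{equation}
The contributions to twist and writhe therefore cancel at each $s$. By section \ref{sec:proof}, every ribbon with framing $\vv u_0$ which satisfies (\ref{eq:width}) has $Lk=0$.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item Aldinger, J., Klapper, I. \& Tabor, M. 1995 Formulae for the calculation and estimation of writhe. \textit{J. Knot Theory Ramifications} \textbf{4}, 343--372.

\item Binysh, J. \& Alexander, G. P. 2018 Maxwell's theory of solid angle and the construction of knotted fields. \textit{J. Phys. A} \textbf{51}, 385202. (arXiv:1805.10358)

\item \Cal, G. 1959 L'int\'egrale de Gauss et l'analyse des n\oe uds tridimensionnels. \textit{Rev. Math. Pures Appl.} \textbf{4}, 5--20.

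\item \Cal, G. 1961 Sur les classes d'isotopie des n\oe uds tridimensionnels et leurs invariants. \textit{Czech. Math. J.} \textbf{11}, 588--625.

\item Cantarella, J. 2005 On comparing the writhe of a smooth curve to the writhe of an inscribed polygon. \textit{SIAM J. Numer. Anal.} \textbf{42}, 1846--1861. (arXiv:math/0202236)

\item Dennis, M. R. \& Hannay, J. H. 2005 Geometry of \Cal's theorem. \textit{Proc. R. Soc. A} \textbf{461}, 3245--3254. (arXiv:math-ph/0503012)

\item DeTurck, D. \& Gluck, H. 2013 Linking, twisting, writhing, and helicity on the 3-sphere and in hyperbolic 3-space. \textit{J. Differential Geom.} \textbf{94}, 87--128.

\item Fuller, F. B. 1971 The writhing number of a space curve. \textit{Proc. Natl Acad. Sci. USA} \textbf{68}, 815--819.

\item Fuller, F. B. 1978 Decomposition of the linking number of a closed ribbon: a problem from molecular biology. \textit{Proc. Natl Acad. Sci. USA} \textbf{75}, 3557--3561.

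\item Moffatt, H. K. \& Ricca, R. L. 1992 Helicity and the \Cal\ invariant. \textit{Proc. R. Soc. A} \textbf{439}, 411--429.

\item Pohl, W. F. 1968 The self-linking number of a closed space curve. \textit{J. Math. Mech.} \textbf{17}, 975--985.

\item Pohl, W. F. 1980 DNA and differential geometry. \textit{Math. Intelligencer} \textbf{3}, 20--27.

\item Sard, A. 1942 The measure of the critical values of differentiable maps. \textit{Bull. Am. Math. Soc.} \textbf{48}, 883--890.

\item White, J. H. 1969 Self-linking and the Gauss integral in higher dimensions. \textit{Am. J. Math.} \textbf{91}, 693--728.

\end{list}

\end{document}
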